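\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\bd}{\ensuremath{\partial}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Rm}{Rm}

\title{Haken cobordism theory in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foozwell and Rubinstein proved that any two closed Haken $3$--manifolds together bound a Haken $4$--manifold. In this paper we prove that Haken cobordism coincides with ordinary cobordism in every dimension. The Haken cobordism can always be chosen to have a hierarchy of non-separating hypersurfaces, ending in a single cell. We also prove that each closed hyperbolic Haken $3$--manifold, whatever its eta invariant, is the totally geodesic boundary of a Haken $4$--manifold with sectional curvatures arbitrarily close to $-1$.
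\end{abstract}

\maketitle

\section{Introduction}\label{S:Introduction}
Haken $n$--manifolds were introduced by Foozwell and Rubinstein \cite{Fooz,FR11}. They are the manifolds that can be reduced to cells by repeated splitting along essential hypersurfaces. They are aspherical, and their boundary components are $\pi_1$--injective. The main theorem of \cite{FR16} is that any two closed Haken $3$--manifolds together bound a Haken $4$--manifold. In other words, Haken cobordism agrees with ordinary cobordism in dimension three. We will show that the two agree in every dimension, in the following strong sense:\\
\emph{Each compact connected manifold of dimension at least two, with empty or Haken boundary, is cobordant relative to its boundary to a Haken manifold. This Haken manifold has a hierarchy in which no hypersurface separates, so the hierarchy ends in a single cell.}

In dimension four we also obtain geometric control:\\
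\emph{For each $\varepsilon>0$, each closed hyperbolic Haken $3$--manifold is the totally geodesic boundary of a Haken $4$--manifold with sectional curvatures in $[-1-\varepsilon,-1+\varepsilon]$.}

Three questions are posed in the last section of \cite{FR16} (we refer to the arXiv version). The first result answers two of them, on non-separating hierarchies and on the cobordism classes of Haken $n$--manifolds. The second result answers the part of the remaining question that concerns negative and non-positive curvature: the eta invariant gives no obstruction. We do not settle the part that concerns constant curvature.

The proof has four steps. In section~\ref{S:Haken} we show that a sequence of splittings is a hierarchy as soon as it ends in Haken cells. In section~\ref{S:Cubical} we replace a given manifold by a cubical one with the same boundary. In section~\ref{S:Collars} we join the hyperplanes of the cubing to a given hierarchy of the boundary, and in section~\ref{S:Non-separating} we choose the splittings so that none of them separates. Section~\ref{S:Hyperbolic} deals with curvature.

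The argument in \cite{FR16} uses surface-bundles and a theorem of Gabai and Ni, and is special to $3$--manifolds. In general dimensions, Davis, Januszkiewicz and Weinberger \cite{DJW} used hyperbolization \cite{Gromov,DJ} to obtain aspherical cobordisms with $\pi_1$--injective boundary. Belegradek \cite{Bel} made their fundamental groups relatively hyperbolic, and Groves, Lafont, Manning and Ruffoni \cite{GLMR} cubulated these groups relative to the boundary. Davis and Edmonds \cite{DE} showed how embedded hyperplanes in a closed non-positively curved cubical manifold give a hierarchy. Thus the bare existence of a Haken manifold in each cobordism class is essentially a combination of \cite{DE} and \cite{DJ}. What is new in the first result is the case of an arbitrary Haken boundary, which need not be non-positively curved, together with the reduction to a single cell.

\section{Acknowledgements}
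Several ideas are borrowed. Lemma~\ref{L:cells} is due to Edmonds \cite{Ed} and to Davis and Edmonds \cite{DE}, and corollary~\ref{C:criterion} has a three-dimensional forerunner in Aitchison and Rubinstein \cite{AR}. Coning off the boundary before hyperbolizing is the method of \cite{DJW}, and the fibre product in lemma~\ref{L:cobordism} is modelled on \cite{DJ}. The complex $X$ of section~\ref{S:Cubical} is a cube complex with coupled links in the sense of Kropholler and Vigolo \cite{KV}. Lemma~\ref{L:separating} uses the specialness conditions of Haglund and Wise \cite{HW}; compare Bregman \cite{Breg}.

In section~\ref{S:Hyperbolic}, the piece $P$ is a version of that of Charney and Davis \cite{CD}, built with commuting retractions as in Minasyan \cite{Min}. The smoothing follows the strategy of Ontaneda \cite{Ont}, which extends those of Gromov and Thurston \cite{GT} and Farrell and Jones \cite{FJ}. Ontaneda used it to show that null-cobordant almost flat manifolds are cusp cross-sections of negatively curved manifolds. We include a short proof of the four-dimensional smoothing that we need.

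\section{Haken $n$--manifolds}\label{S:Haken}
We work in the piecewise-linear category unless smoothness is mentioned. Manifolds are oriented, although sections~\ref{S:Haken} to~\ref{S:Non-separating} apply equally well without orientations. We recall the definitions from \cite{FR16,Fooz1}.

A \emph{(complete) boundary-pattern} on a compact $n$--manifold $W$ is a finite collection of compact connected $(n-1)$--manifolds, called \emph{faces}, that cover $\bd W$ and meet locally like the facets of an orthant. If no pattern is specified, the faces are the boundary components. Each face inherits a pattern from its intersections with the others. The faces of a covering space are the components of the preimages of faces.

A \emph{hypersurface} is a compact, connected, two-sided, proper, locally flat submanifold $F$ of codimension one that is transverse to the pattern. Splitting $W$ along $F$ gives a manifold $W\vert F$. Its faces are the two copies of $F$ and the components of the preimages of the faces of $W$.

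Consider a loop in $\bd W$, transverse to the pattern, that lies in one face or is divided by the faces into two or three arcs. The pattern is \emph{useful} if each disk in $W$ bounded by such a loop is homotopic rel boundary to a disk in $\bd W$ that, respectively, lies in one face or is divided by the faces into two or three sectors. A loop is \emph{inessential} if it is null-homotopic. A proper arc is \emph{inessential} if it is homotopic rel endpoints to an arc in $\bd W$ that changes face at most once. A hypersurface $F$ is \emph{essential} if each loop or arc in $F$ that is inessential in $W$ is inessential in $F$.

A point is a \emph{Haken $0$--cell}. A \emph{Haken $n$--cell} is an $n$--cell with a useful pattern whose faces are Haken $(n-1)$--cells. A \emph{hierarchy} is a sequence $(W_0,F_0),\dots,(W_k,F_k)$ in which each $W_i$ has a useful pattern, $F_i$ is essential in $W_i$, $W_{i+1}=W_i\vert F_i$, and $W_{k+1}$ is a disjoint union of Haken cells. In this case $W_0$ is a \emph{Haken manifold}. Closed Haken $n$--manifolds $M$ and $M'$ are \emph{Haken cobordant} if $M\sqcup -M'$ is the boundary of a connected Haken manifold.

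It is convenient to use a condition stronger than usefulness. Call $W$ \emph{flag} if the universal cover of each component is contractible, and each family of pairwise intersecting faces of this cover has non-empty contractible intersection.

\begin{lemma}\label{L:useful}
If $W$ is flag, then its boundary-pattern is useful.
\end{lemma}
\begin{proof}
Lift a disk as in the definition to the universal cover. Its boundary lies in at most three faces, which intersect pairwise. Choose a point common to these faces. Join it to each point where the loop changes face, by a path in the intersection of the two faces concerned. This divides the loop into loops that lie in single faces, and we contract each in its face. The resulting disk has the required form. It is homotopic to the given disk because the cover is contractible.
\end{proof}

\begin{lemma}\label{L:cells}
A cell with a boundary-pattern is a Haken cell if and only if each family of pairwise intersecting faces meets in a (non-empty) cell. In particular, Haken cells are flag, and a product of Haken cells is a Haken cell.
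\end{lemma}
\begin{proof}
The stated condition passes to faces and implies usefulness by lemma~\ref{L:useful}. So it is sufficient, by induction on dimension.

Conversely, in a Haken cell every loop bounds a disk. Usefulness, applied to loops with two arcs, shows that two faces have connected intersection. Applied to loops with three arcs, it shows that three pairwise intersecting faces have a common point. So if $A_1,\dots,A_k$ intersect pairwise, then $A_1\cap A_2,\dots,A_1\cap A_k$ are pairwise intersecting faces of the Haken cell $A_1$. By induction they meet in a cell.
\end{proof}

\begin{lemma}\label{L:gluing}
If $W\vert F$ is flag, then $W$ is flag and $F$ is essential.
\end{lemma}
\begin{proof}
We may assume that $W$ is connected. The copies of $F$ are $\pi_1$--injective in $W\vert F$, so the universal cover $\widetilde W$ is a tree of spaces over a tree $T$. Its pieces $W_v$ are universal covers of components of $W\vert F$. They are glued along lifts $F_e$ of $F$, and each $F_e$ is a face of the two adjacent pieces. In particular $\widetilde W$ is contractible.

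Let $A$ be a face of $\widetilde W$ and put $A_v=A\cap W_v$. We claim that $A_v$ is empty or a single face of $W_v$. If a path in $A$ with both ends in $W_v$ leaves $W_v$, then it has a subpath that lies in a face $A'$ of one piece and has both ends in the same $F_e$. Since $A'\cap F_e$ is connected, we can move this subpath into $F_e$ and then across it, reducing the number of crossings. The claim follows. The vertices $v$ with $A_v\neq\varnothing$ span a subtree $T_A$.

Suppose that faces $A$ and $B$ intersect. Then $A_v\cap B_v\ne\varnothing$ for some $v$. If $e=vw$ is an edge of $T_A\cap T_B$, then $A_v$, $B_v$ and $F_e$ intersect pairwise. They therefore have a common point, which lies in $A_w\cap B_w$. Continuing in this way, we see that $A\cap B$ meets $W_v$ for every vertex $v$ of $T_A\cap T_B$, and meets $F_e$ for every edge $e$ of $T_A\cap T_B$.

Now let $A^1,\dots,A^k$ intersect pairwise. Their subtrees intersect pairwise, and so meet in a non-empty subtree $T'$. For each vertex $v$ of $T'$ the faces $A^i_v$ intersect pairwise, and for each edge $e$ of $T'$ at $v$ they all meet $F_e$. Hence $\bigcap A^i$ is a tree of contractible spaces glued along contractible subpolyhedra, and is contractible. So $W$ is flag.

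Finally, $F_e$ is contractible, so $F$ is $\pi_1$--injective. An arc of $F$ that is inessential in $W$ lifts to an arc in some $F_e$ whose ends lie in faces $A$ and $B$ with $A\cap B\neq\varnothing$ (possibly $A=B$). By the above, $A\cap F_e$, $B\cap F_e$ and $A\cap B\cap F_e$ are non-empty and connected. So the arc is inessential in $F$.
\end{proof}

\begin{cor}\label{C:criterion}
Suppose that a sequence of splittings along hypersurfaces reduces $W$ to a disjoint union of Haken cells. Then the sequence is a hierarchy, and the faces of $W$ are Haken. If $W$ is connected and simply connected, then it is a Haken cell.
\end{cor}
\begin{proof}
By the three lemmas, each manifold in the sequence is flag and has a useful pattern, and each hypersurface is essential. On a face of $W$, the sequence induces splittings that end in faces of Haken cells. So the faces are Haken.

For the last statement, use induction on the dimension and on the length of the sequence. The first hypersurface separates $W$ into two pieces. It is $\pi_1$--injective, so the pieces are simply connected and hence are Haken cells. They are glued along a face, so $W$ is a cell. The faces of $W$ are Haken, and are simply connected because $W$ is flag. So they are Haken cells.
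\end{proof}

\section{Cubical cobordisms}\label{S:Cubical}
In this section we replace a compact $m$--manifold by a cubical manifold with the same boundary.

A simplicial complex is \emph{flag} if pairwise adjacent vertices always span a simplex. This property holds for barycentric subdivisions, and is preserved by joins, links and subdivisions of edges. A \emph{colouring} assigns an element of $\{0,\dots,m\}$ to each vertex, so that adjacent vertices have different colours. We regard simplices as sets of vertices, allow the empty simplex, and write $a_i$ for the vertex of colour $i$ in a simplex $a$.

\begin{eg}
Colour the vertices of a pentagon $1,2,0,2,0$ in cyclic order. This is a flag circle in which exactly one edge misses the colour $0$. The next lemma extends this example to all dimensions.
\end{eg}

\begin{lemma}\label{L:sphere}
For each $m\geq 1$ there is a coloured flag PL $(m-1)$--sphere $B$ with the following properties.
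\begin{enumerate}
\item Exactly one $(m-1)$--simplex $\tau=\{\tau_1,\dots,\tau_m\}$ misses the colour $0$.
\item There are vertices $\beta_0,\dots,\beta_m$, with $\beta_k$ of colour $k$ and $\beta_k\ne\tau_k$ for $k\ge2$, such that $\{\beta_k,\tau_j,\dots,\tau_m\}$ is a simplex whenever $k<j$ and $2\le j\le m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_1$ consist of two points $z_1$ and $\tau_1$, of colours $0$ and $1$. Given $B_{m-1}$, whose vertices of colour $0$ are $z_1,\dots,z_{m-1}$, form its suspension with poles $z_m$ and $\tau_m$ of colours $0$ and $m$. Then subdivide each edge $z_jz_m$, for $j<m$, by a new vertex of colour $m$. Call the result $B_m$. It is a flag PL sphere.

No two of the subdivided edges lie in a common simplex. So the new vertices are not adjacent to each other or to $\tau_m$, and $B_m$ is coloured. Each top simplex outside $B_{m-1}*\tau_m$ contains some $z_j$, so (1) follows by induction. Put $\beta_0=z_1$ and $\beta_1=\tau_1$, and for $k\geq2$ let $\beta_k$ be one of the subdividing vertices of $B_k$. Then (2) holds for $B=B_m$, since $B_m$ contains $B_{j-1}*\tau_j*\dots*\tau_m$.
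\end{proof}

Let $V$ be a compact connected triangulated $m$--manifold, with $m\geq 2$ and $\bd V=M$. Attach to $V$ the cone on $M$ with apex $c$, and call the result $K_0$. Let $K$ be the barycentric subdivision of $K_0$. Its vertices are the simplices of $K_0$, and we colour them by dimension. The link $L$ of $c$ in $K$ is a copy of the barycentric subdivision of $M$. Its vertices are the simplices of $K_0$ that properly contain $c$, and those of colour $1$ correspond to the original vertices of $M$. Every other non-empty simplex of $K$ has a flag PL sphere as its link. If $M=\varnothing$, put $K_0=V$ and ignore all references to $c$, $L$ and the vertex $\omega$ below.

Define a cube complex $X$ as follows. There is one cube for each pair $(a,b)$ of simplices, $a$ in $K$ and $b$ in $B$, that together use all $m+1$ colours. This cube has a coordinate $\theta_i\in[0,1]$ for each colour $i$ used by both $a$ and $b$. Its facet $\theta_i=0$ is $(a\setminus a_i,b)$, and its facet $\theta_i=1$ is $(a,b\setminus b_i)$. We give the $i$th direction of the cube the \emph{label} $(a_i,b_i)$. Thus the vertices of $X$ are the pairs with complementary colours. Moving along an edge trades a vertex of $a$ for a vertex of $B$ of the same colour, or the reverse.

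\begin{lemma}\label{L:links}
The link of the vertex $\omega=(\{c\},\tau)$ in $X$ is $L$. The link of each other vertex is a flag PL $(m-1)$--sphere.
\end{lemma}
\begin{proof}
The cubes at a vertex $(a,b)$ are the pairs $(a\cup a',b\cup b')$ with $a'\in\lk(a,K)$ and $b'\in\lk(b,B)$. So the link is $\lk(a,K)*\lk(b,B)$. Since $b$ has at most $m$ vertices, $a$ is non-empty. If $a=\{c\}$, then $b=\tau$ by lemma~\ref{L:sphere} and the link is $L$. Otherwise the link is a join of flag spheres, of dimension $(m-|a|)+(m-1-|b|)+1=m-1$.
\end{proof}

Let $W$ be the result of removing a small open cone neighbourhood of $\omega$ from $X$. It is a compact $m$--manifold with boundary $M$.

\begin{lemma}\label{L:cobordism}
The manifold $W$ is cobordant to $V$ relative to the boundary. If $V$ is smooth and smoothly triangulated, then $W$ and the cobordism can be smoothed, extending the smooth structure of $V$.
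\end{lemma}
\begin{proof}
Let $\EE=\RR^{m+1}/\RR(1,\dots,1)$, and let $e_0,\dots,e_m\in\EE$ be the images of the basis vectors. Let $CB$ be the infinite cone on $B$. Sending each vertex of colour $i$ to $e_i$ defines piecewise-linear maps $p\co K\to\EE$ and $g_0\co CB\to\EE$.

The map $g_0$ is proper, and takes the cone on $\tau$ homeomorphically to the cone $\EE_0$ spanned by $e_1,\dots,e_m$. By lemma~\ref{L:sphere}(1), it takes the closed complement of the first cone to that of the second. These complements are half-spaces. So there is a proper PL homotopy $g_u$ from $g_0$ to a homeomorphism $g_1$, which is fixed on the cone on $\tau$ and keeps the one complement in the other. Define a proper PL map
\[
\Phi\co K\times CB\times[0,1]\to\EE,\qquad \Phi(x,y,u)=p(x)+g_u(y).
\]
Note that $-p(c)=e_1+\dots+e_m$ is in the interior of $\EE_0$. Fix a small cone neighbourhood $U$ of $c$, and identify the closure of $K\setminus U$ with $V$. Triangulate so that $\Phi$ is simplicial and $U\times CB\times\{0,1\}$, $U\times CB\times[0,1]$ and the two ends are subcomplexes. Choose $z\in\EE$ very near $0$ in the interior of an $m$--simplex. Then $Z=\Phi^{-1}(z)$ has a product neighbourhood $Z\times\RR^m$ that respects these subcomplexes.

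For $x\in U$, the equation $g_u(y)=z-p(x)$ has exactly one solution $y$, which is independent of $u$. So the part of $Z$ over $U$ is $U\times[0,1]$. The end $u=1$ of $Z$ is a graph over $K$.

We claim that the end $u=0$ is $X$. Represent $z$ by a small vector $(\zeta_0,\dots,\zeta_m)$. Let $s_i$ be the barycentric coordinates of $x$ and $t_i$ the cone coordinates of $y$, both indexed by colours. Then $(x,y,0)\in Z$ exactly when, for some $\lambda$,
\[
s_i+t_i=\zeta_i+\lambda\qquad(0\le i\le m).
\]
Since $\sum s_i=1$ and the $\zeta_i$ are small, all the numbers $\zeta_i+\lambda$ are positive. So the supports $a$ of $x$ and $b$ of $y$ together use all colours, and $\theta_i=s_i/(s_i+t_i)$ defines a point of the cube $(a,b)$. Conversely, a point of this cube determines $\lambda$ through $\sum\theta_i(\zeta_i+\lambda)=1$, and then determines $x$ and $y$. Thus this end is a convex cell complex isomorphic to $X$, with $\omega$ lying over $c$.

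Let $Z'$ be the part of $Z$ over $V$. Then $Z'\times\RR^m$ is an open subset of $V\times CB\times[0,1]$. Hence $Z'$ is an oriented PL manifold, and it is the required cobordism.

Suppose that $V$ is smooth, and identify $CB$ with $\EE$ by $g_1$. Then $Z'\times\RR^m$ inherits a smooth structure. Over $V\times\{1\}$ and $\bd V\times[0,1]$, we may take its embedding to be the shear $(x,w)\mapsto(x,w-p(x))$, which is isotopic to the identity. So there the inherited structure is concordant to the product structure. The product theorem \cite{HM} says that multiplying a PL manifold by $\RR^m$ induces a bijection on concordance classes of smoothings. This gives the required smoothing of $Z'$.
\end{proof}

\section{Collars}\label{S:Collars}
Now suppose that $M$ has a hierarchy $(M_0,F_0),\dots,(M_k,F_k)$, ending in a union $M_{k+1}$ of Haken cells. Choose the triangulation of $V$ so that the images in $M$ of all faces of all the $M_i$ are subcomplexes, and so that each cell of $M_{k+1}$ has a vertex in its interior. Each $M_i$ is then divided into simplices, and we give it the barycentric subdivision. This is a flag complex in which each face of $M_i$ is a full subcomplex. For $i=0$ it is $L$.

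For a flag PL sphere $\Lambda$, let $D(\Lambda)$ be the cone on $\Lambda$, with the dual cells $v^*$ of the vertices of $\Lambda$ as its faces. It is a Haken cell by lemma~\ref{L:cells}. Let $D(L)$ be $M\times[0,1]$, with faces the components of $M\times\{0\}$ and the dual cells $v^*\times\{1\}$ of the vertices of $L$.

\begin{lemma}\label{L:collar}
Splitting $D(L)$ successively along $F_0\times[0,1],\dots,F_k\times[0,1]$ gives a disjoint union of Haken cells.
\end{lemma}
\begin{proof}
Each $F_i$ is a subcomplex, and so is transverse to the dual cells. The splittings produce one cell $C\times[0,1]$ for each cell $C$ of $M_{k+1}$. Its faces are $C\times\{0\}$, the products $A\times[0,1]$ for the faces $A$ of $C$, and the cells $v^*\times\{1\}$, where $v$ is a vertex of $C$ and the dual is taken in $C$.

Take a pairwise intersecting family of faces. Let $A_1,\dots,A_l$ be the faces of $C$ that occur in it, and put $A=C\cap A_1\cap\dots\cap A_l$. By lemma~\ref{L:cells}, $A$ is a cell. If no dual cell occurs in the family, then the intersection is $A\times\{0\}$ or $A\times[0,1]$.

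Otherwise $C\times\{0\}$ does not occur. The vertices whose duals occur are pairwise adjacent, and so span a simplex $\sigma$. They all lie in each $A_j$, because $v^*$ meets a subcomplex only if that subcomplex contains $v$. By fullness, $\sigma\subset A$. The intersection of the family is then the dual cell of $\sigma$ in $A$, which is a cell. Now apply lemma~\ref{L:cells}.
\end{proof}

For each label, the midcubes $\theta_i=1/2$ with that label form a codimension-one submanifold of $W$. It is embedded, because the directions of a cube have different colours, and it is co-oriented by $\theta_i$. Its components are the \emph{hyperplanes}. Splitting $W$ along all of them, one component at a time, gives a \emph{block} $D(\Lambda)$ for each vertex of $X$, where $\Lambda$ is the link of that vertex. By lemma~\ref{L:collar} and corollary~\ref{C:criterion}, we have already proved that $W$ is a Haken manifold.

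\section{Non-separating hierarchies}\label{S:Non-separating}
We now choose the splittings more carefully. Suppose that we have made some splittings, each along a component of what remains of a hyperplane. The cubes that have not been cut form a subcomplex $X'$ containing all vertices of $X$. The current manifold is the union of the blocks, glued along the faces dual to the edges of $X'$. The components of what remains of the hyperplanes correspond to the hyperplanes of $X'$.

Say that labels $(v,\beta)$ and $(v',\beta')$ \emph{commute} if $v$ is adjacent to $v'$ in $K$ and $\beta$ is adjacent to $\beta'$ in $B$. We need the following property of $X'$:
\begin{itemize}
\item[$(*)$] distinct edges at a vertex have distinct labels, and they span a square if and only if their labels commute.
\end{itemize}
For $X$ itself, the edges at $(a,b)$ have labels $(v,b_i)$ with $v\in\lk(a,K)$, and $(a_j,\beta)$ with $\beta\in\lk(b,B)$. So $(*)$ follows from the description of the link in lemma~\ref{L:links} and the fact that $K$ and $B$ are flag. It passes to $X'$ because the first splitting that cuts a square cuts an edge of that square at each of its corners.

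\begin{lemma}\label{L:separating}
Let $Y$ be a connected subcomplex of $X$ that satisfies $(*)$. If each hyperplane of $Y$ separates $Y$, then $Y$ is simply connected.
\end{lemma}
\begin{proof}
A closed edge-path crosses each hyperplane an even number of times. So if it is not constant, it has a subpath $ef_1\dots f_le'$ in which $e$ and $e'$ cross the same hyperplane $H$. We may choose the subpath so that the $f_j$ cross distinct hyperplanes, all different from $H$.

If $l>0$, then the hyperplane crossed by $f_1$ separates $e$ from $e'$, and therefore crosses $H$. So the labels of $e$ and $f_1$ commute, and these edges span a square. Pushing the path across this square reduces $l$ and does not change the length. If $l=0$, then $e'$ is the reverse of $e$ by $(*)$, and we can shorten the path. So every closed edge-path is null-homotopic.
\end{proof}

Call an edge of $X$ \emph{forbidden} if its label is $(v,\tau_i)$ with $v\in L$ and $i\geq2$. Let $\cG$ be the graph obtained from the $1$--skeleton of $X$ by deleting the forbidden edges, the vertex $\omega$, and the edges at $\omega$.

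\begin{lemma}\label{L:connected}
The graph $\cG$ is connected.
\end{lemma}
\begin{proof}
Start at a vertex $(a,b)\neq\omega$. Any vertex of $b$ other than $\tau_2,\dots,\tau_m$ can be traded for a vertex of $K$ along an edge of $\cG$. So we may assume that $b\subset\{\tau_2,\dots,\tau_m\}$. Let $j$ be the least colour in $b$, or $j=m+1$ if $b$ is empty. Then $a$ is a chain of simplices of $K_0$ that begins $a_0\subset\dots\subset a_{j-1}$.

For $k<j$, lemma~\ref{L:sphere}(2) allows us to trade $a_k$ for $\beta_k$, and then to trade $\beta_k$ for any $k$--simplex $a_k'$ that fits into the chain. Neither edge is forbidden. The intermediate vertex can be $\omega$ only if $k=1$ and $a=\{c,a_1\}$.

If $b$ is empty, then $a$ is an $m$--simplex of $K$, and these moves replace $a$ by any adjacent $m$--simplex. Since $K\setminus\{c\}$ is a connected manifold, all vertices with $b$ empty lie in one component of $\cG$.

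Suppose that $b$ is not empty and that $c\in a_{j-1}$. Let $k$ be least with $c\in a_k$. Let $a^+$ be the term of the chain after $a_k$, or any $m$--simplex containing $a_k$ if there is no such term. The facet of $a^+$ opposite $c$ has dimension at least $k$, and contains $a_{k-1}$ if $k>0$. So we can replace $a_k$ by a $k$--simplex in this facet. The move avoids $\omega$, since $a_0\neq c$ when $k=1$. Repeating it, we reach a vertex with $c\notin a_{j-1}$.

There is now a $j$--simplex of $V$ that fits into the chain. Indeed, we choose it in the next term of the chain if there is one, and otherwise take any $j$--simplex of $V$ containing $a_{j-1}$. It is not a vertex of $L$, so we can trade $\tau_j$ for it along an edge of $\cG$. This makes $b$ smaller, and the lemma follows by induction.
\end{proof}

\begin{thm}\label{T:main}
Let $V$ be a compact connected $m$--manifold, with $m\ge2$, whose boundary is empty or Haken. Then there is a connected Haken $m$--manifold $W$ with $\bd W=\bd V$ such that
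\begin{enumerate}
\item $W$ is cobordant to $V$ relative to the boundary, and
\item $W$ has a hierarchy in which no hypersurface separates, and which therefore ends in a single Haken cell.
\end{enumerate}
If $V$ is smooth, then $W$ and the cobordism can be taken to be smooth.
\end{thm}
\begin{proof}
Take $W$ as in sections~\ref{S:Cubical} and~\ref{S:Collars}. Lemma~\ref{L:cobordism} gives (1) and the last statement. For each cell of $M_{k+1}$, choose a vertex of $L$ of colour $1$ in its interior. Call the corresponding edge at $\omega$ a \emph{bridge}. Bridges are not forbidden, and each component of $D(L)$ is joined to $\cG$ by a bridge. So $W$ is connected, by lemma~\ref{L:connected}. We split it in four stages.

First, split along all hyperplanes dual to forbidden edges. The graph $\cG$ and the bridges survive, so the manifold stays connected.

The surviving edges at $\omega$ all have colour $1$, so none of them lies in a surviving square. Each is therefore dual to a hypersurface consisting of a single face of $D(L)$. Second, split along these hypersurfaces, except for those dual to bridges. The manifold again stays connected.

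Let $Y$ be the surviving complex with $\omega$ and the bridges deleted. It is connected, since it contains $\cG$. Third, as long as $Y$ has a hyperplane that does not separate $Y$, split along it and update $Y$. When this process stops, $Y$ is simply connected by lemma~\ref{L:separating}. Let $W'$ be the union of the blocks at the vertices of $Y$, glued along the faces dual to the edges of $Y$. Then $W'$ contains $Y$, and each loop in $W'$ is homotopic into $Y$. So $W'$ is simply connected.

The current manifold is the union of $W'$ and $D(L)$, glued along the faces dual to the bridges. These faces miss all the $F_i\times[0,1]$. Fourth, split along $F_0\times[0,1],\dots,F_k\times[0,1]$. Each component of each $M_i\times[0,1]$ is still attached to $W'$ by a bridge, so none of these hypersurfaces separates.

We are left with $W'$ together with the cells $C\times[0,1]$, each attached along one face. This manifold is connected and simply connected. By lemma~\ref{L:collar}, splitting it along the remaining hyperplanes would reduce it to Haken cells. So by corollary~\ref{C:criterion} it is itself a Haken cell. By the same corollary, the four stages form a hierarchy.
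\end{proof}

\begin{cor}\label{C:groups}
Let $n\geq1$. The following hold in both the piecewise-linear and the smooth categories.
\begin{enumerate}
\item A closed $n$--manifold is the boundary of a Haken $(n+1)$--manifold if and only if it is Haken and null-cobordant.
\item Two closed Haken $n$--manifolds are Haken cobordant if and only if they are cobordant.
\item Each cobordism class of $n$--manifolds contains a connected Haken manifold.
\end{enumerate}
Thus the Haken cobordism group in dimension $n$ is the ordinary cobordism group.
\end{cor}
\begin{proof}
The boundary of a Haken manifold is Haken, by corollary~\ref{C:criterion}. Any manifold or cobordism can be made connected by taking connected sums, so the remaining assertions follow from theorem~\ref{T:main}. For (3) with $n=1$, use the circle.
\end{proof}

Since every closed $3$--manifold bounds, the case $n=3$ recovers the main theorem of \cite{FR16}.

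\section{Hyperbolic case}\label{S:Hyperbolic}
Long and Reid \cite{LR} proved that the totally geodesic boundary of a compact hyperbolic $4$--manifold has integral eta invariant. In this section we show that nothing remains of this obstruction when the curvature is allowed to vary slightly, even if the $4$--manifold is required to be Haken.

\begin{thm}\label{T:curvature}
Let $M$ be a closed Haken $3$--manifold, let $h$ be any Riemannian metric on $M$, and let $\varepsilon>0$. There is a connected Haken $4$--manifold $W$ with $\bd W=M$, whose underlying topological manifold has a smooth structure and a Riemannian metric such that
\begin{enumerate}
\item on a collar $M\times[0,r_0]$ of the boundary, the metric is $dr^2+\cosh^2(r)\,h$, and
\item outside this collar, all sectional curvatures lie in $[-1-\varepsilon,-1+\varepsilon]$.
\end{enumerate}
\end{thm}

The proof uses three lemmas. Choose a compact connected $4$--manifold $V$ with $\bd V=M$, and form $X$ as in sections~\ref{S:Cubical} and~\ref{S:Collars}. The first lemma provides a hyperbolic substitute for the $4$--cube.

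\begin{lemma}\label{L:piece}
For each $\varrho>0$ there is a compact oriented hyperbolic $4$--manifold $P$ with right-angled corners, on which the symmetry group of the $4$--cube acts isometrically, with the same effect on orientation as for the cube. Its boundary is a union of eight sides, not necessarily connected, indexed equivariantly by the facets of the cube, and opposite sides are disjoint. For a face $q$ of the cube, let $P_q$ be the intersection of the sides indexed by the facets containing $q$. Then:
\begin{enumerate}
\item $P_q$ is a point if $q$ is a vertex and an arc if $q$ is an edge, and a symmetry that fixes $q$ pointwise fixes $P_q$ pointwise;
\item the universal cover of each component of $P$ is a convex polyhedron in $\HH^4$, any two of whose bounding hyperplanes are orthogonal or more than $2\varrho+2$ apart;
\item each $P_q$ is Haken, with the pattern given by the other sides.
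\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi\subset\HH^4$ be the regular right-angled $120$--cell. Let $S$ be the set of reflections in its facets, and $\cW$ the right-angled Coxeter group that they generate. Let $r_1,\dots,r_4\in S$ be the reflections at a vertex $o$, with mirrors $H_1,\dots,H_4$. The $r_i$ and the symmetries of $\Pi$ fixing $o$ generate a copy of the symmetry group of the cube, which normalises $\cW$.

For $T\subset S$, let $\pi_T\co\cW\to\langle T\rangle$ be the retraction that kills $S\setminus T$. Then $\pi_T\pi_{T'}=\pi_{T\cap T'}$. Let $T_i$ be the set of generators that commute with $r_i$. The group $\cW_i=\langle T_i\rangle$ is the stabiliser of $H_i$, and it acts cocompactly on $H_i$. Put
\[
\kappa_{ij}(w)=w^{-1}\,\pi_{T_i}(w)\,\pi_{T_i\cap T_j}(w)^{-1}\,\pi_{T_j}(w).
\]
Substituting a product of elements of $\cW_i$ and $\cW_j$ shows that $\kappa_{ij}(w)=1$ for $w\in\cW_i\cW_j$. The converse is clear from the formula.

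The elements $w$ with $d(H_i,wH_j)\le2\varrho+2$ form finitely many double cosets $\cW_iw\cW_j$. Choose a representative $w$ of each one other than $\cW_i\cW_j$, for all $i$ and $j$. By residual finiteness, there is a finite-index normal subgroup $\Gamma_0$ of $\cW$ that contains none of the corresponding elements $\kappa_{ij}(w)$. We may assume that $\Gamma_0$ lies in the commutator subgroup and is invariant under the symmetries of $\Pi$. Put $\Gamma=\bigcap_{T\subset S}\pi_T^{-1}(\Gamma_0)$. This subgroup has the same properties, and each $\pi_T$ descends to $\cW/\Gamma$.

Since $\Gamma$ lies in the commutator subgroup, $N=\HH^4/\Gamma$ is a closed oriented manifold, and each mirror of $\cW$ projects to an embedded two-sided hypersurface. Let $N_i$ be the image of $H_i$. Let $P$ be $N$ split along $N_1,\dots,N_4$, and take the two copies of $N_i$ as a pair of opposite sides. The remaining mirrors split each $P_q$ into copies of faces of $\Pi$. These are Haken cells, because the boundary of the $600$--cell is a flag complex. This proves (3).

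Suppose that $\gamma\in\Gamma$ and $d(H_i,\gamma H_j)\leq 2\varrho+2$. If $\gamma$ lay in the double coset of a chosen representative $w$, then $w$ would be congruent modulo $\Gamma$ to an element of $\cW_i\cW_j$. This would give $\kappa_{ij}(w)\in\Gamma$, contrary to the choice of $\Gamma_0$. So $\gamma\in\cW_i\cW_j$, and $\gamma H_j$ is equal or orthogonal to $H_i$. This proves (2).

For (1), it is enough to show that $\bigcap_{i\in J}N_i$ is the image of $\bigcap_{i\in J}H_i$, for each $J\subset\{1,2,3,4\}$. Lift a point of the former set to a point $x$ in a tile $w\Pi$. For each $i\in J$, the $\Gamma$--translate of $H_i$ through $x$ is $wH_i$. So $w\in\Gamma\cW_i$, and hence $\pi_{T_i}(w)\equiv w$ modulo $\Gamma$. Applying these retractions in turn gives $w=\gamma w'$, with $\gamma\in\Gamma$ and $w'\in\bigcap_{i\in J}\cW_i$. Therefore $x\in\gamma\bigcap_{i\in J}H_i$.
\end{proof}

Replace each $4$--cube of $X$ by a copy of $P$, and glue the copies as the cubes are glued. This is well defined by (1). Let $X_P$ be the component that contains the resulting copy of the $1$--skeleton of $X$. For a cube $q$ of $X$, write $\Lambda_q$ for its link and $P_q$ for the corresponding stratum. The link of $P_q$ is also $\Lambda_q$, and $P_\omega$ is a single point. Removing a small open cone neighbourhood of this point leaves a connected oriented $4$--manifold $W$ with boundary $M$.

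\begin{lemma}\label{L:hyperbolized}
This manifold $W$ is Haken.
\end{lemma}
\begin{proof}
Fix a label, and one of the values $0$ and $1$. Each copy of $P$ that has a direction with this label has a side corresponding to this value of the coordinate. Push these sides slightly into their copies of $P$. The results fit together to form embedded two-sided hypersurfaces. Splitting $W$ along all such hypersurfaces leaves $D(L)$, and copies of components of $P_q\times D(\Lambda_q)$ for $q\ne\omega$. Split the former by lemma~\ref{L:collar}. Split the latter by multiplying a hierarchy of $P_q$ by $D(\Lambda_q)$, which gives products of Haken cells. Now apply corollary~\ref{C:criterion}.
\end{proof}

It remains to smooth the piecewise-hyperbolic metric of $X_P$. We first smooth Euclidean models, which do not depend on $P$.

Let $C_q$ be the union of the orthants $[0,\infty)^\sigma$ over the simplices $\sigma$ of $\Lambda_q$, with the apex deleted if $q=\omega$. It has a coordinate $x_v$ for each vertex $v$ of $\Lambda_q$, and we put $s=(\sum x_v^2)^{1/2}$. Each $v$ determines a cube $q_v\supset q$ of one more dimension, and
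\[
\{x_v>0\}=(0,\infty)\times C_{q_v}.
\]
Let $E$ be the vector field that generates the dilations. For a symmetric $2$--tensor $g$, write $\dot g=\mathcal L_Eg-2g$, and write $\ddot g$ for the result of applying this operation twice. If $g=ds^2+s^2h_u$ with $u=\log s$, then $\dot g=s^2\bd_uh_u$ and $\ddot g=s^2\bd_u^2h_u$. We write $\Rm$ for the curvature tensor.

\begin{lemma}\label{L:cones}
For each $\delta>0$, there are constants $0<s_0<R$, and a smooth structure and Riemannian metric $g_q$ on each $C_q$, such that:
\begin{itemize}
\item[(a)] $s^2/2$ is smooth, with gradient $E$;
\item[(b)] the smooth structure on $\{x_v>0\}$ is the product structure, and $g_q=dx_v^2+g_{q_v}$ on $\{x_v>R\}$;
\item[(c)] $\dot g_q$ and $\ddot g_q$ lie between $-\delta g_q$ and $\delta g_q$;
\item[(d)] the part $\{s\le s_0\}$ of $C_\omega$ is $M\times(0,s_0]$ with the metric $ds^2+s^2h$;
\item[(e)] the tensors $\Rm$ and $\Rm(E,\cdot,\cdot,\cdot)$ are bounded on $C_q$ for $q\neq\omega$, and on the part $\{s\geq s_0\}$ of $C_\omega$.
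\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the codimension $k$ of $q$, and prove (c) with $\delta_k=2^{k-4}\delta$ in place of $\delta$. For $k=0$ and $k=1$, take a point and the standard line.

Let $k\ge2$, and let $R'$ be a constant that works in lower codimensions. By (b) in lower codimensions, the product smooth structures on the sets $\{x_v>0\}$ agree on overlaps. So do the metrics $dx_v^2+g_{q_v}$ on the sets $\{x_v>R'\}$. We obtain a smooth structure away from the apex, and a metric $g'$ on a set containing $\{s>2R'\}$. Properties (a) and (c) pass to products with a line. So $\Sigma=\{s=1\}$ is a smooth closed manifold, and
\[
g'=ds^2+s^2h'_u
\]
for $u$ at least some $u_1$. Here the $h'_u$ are metrics on $\Sigma$ whose first two $u$--derivatives are bounded by $\delta_{k-1}h'_u$.

The manifold $\Sigma$ is homeomorphic to a sphere, or to $M$ if $q=\omega$. Its dimension is at most three, so it is diffeomorphic to that manifold \cite{Mun}. Let $h^0$ be the round metric or $h$, respectively. In the first case, the diffeomorphism identifies $C_q$ with $\RR^k$, which defines the smooth structure at the apex.

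Choose a smooth function $\phi\co\RR\to[u_1,\infty)$ that is constant near $-\infty$, is the identity near $+\infty$, and satisfies $0\le\phi'\le1$ and $|\phi''|\le1$. The first two derivatives of $h'_{\phi(u)}$ are bounded by $2\delta_{k-1}h'_{\phi(u)}$. On some ray $(-\infty,u_2]$ this family is a constant metric $h^1$. On that ray, replace it by
\[
(1-\chi(u))\,h^0+\chi(u)\,h^1,
\]
where $\chi$ increases from $0$ near $-\infty$ to $1$ near $u_2$. Since $\Sigma$ is compact, the same bounds hold if $\chi$ varies slowly enough. Call the resulting family $h_u$, and put $g_q=ds^2+s^2h_u$.

Near the apex, this metric is Euclidean or is as in (d). For large $s$ it equals $g'$, which gives (b) for a sufficiently large $R$. It also gives (e), because $g'$ is locally the product of a line with one of the metrics $g_{q_v}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:curvature}]
\emph{The models.} For $\lambda>1$, let $g_q^\lambda$ be $\lambda^2$ times the pullback of $g_q$ by $x\mapsto x/\lambda$. These metrics satisfy lemma~\ref{L:cones} with constants $\lambda s_0$ and $\lambda R$, and the bounds in (e) are divided by at least $\lambda$. Let $j=\dim q$, and define
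\[
\cH_q=\{(\rho,y,x)\in\RR\times\RR^j\times C_q : \rho=(1+|y|^2+s^2)^{1/2}\}.
\]
Give $\cH_q$ the metric $G$ induced by $-d\rho^2+|dy|^2+g_q^\lambda$. It is invariant under the isometries of $\HH^j$, acting linearly on $(\rho,y)$. If we used the original piecewise-Euclidean metric on $C_q$, then $\cH_q$ would be a union of right-angled regions in $\HH^4$, with $x_v$ the hyperbolic sine of the distance to a wall.

\emph{Curvature.} We estimate the curvature of $G$, omitting the region $s<\lambda s_0$ if $q=\omega$. Put $g=|dy|^2+g_q^\lambda$. In this calculation, $s$ and $E$ denote the radius and the dilation field of $\RR^j\times C_q$. The metric $g$ satisfies (a), (c) and (e), and $G=g-d\rho^2$.

The vector field $E+\rho\,\bd_\rho$ is a gradient, and is a unit timelike normal to $\cH_q$. So the second fundamental form is $G+\frac12\dot g$. For $G$--orthonormal vectors $\xi$ and $\eta$, the Gauss equation gives
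\[
K_G(\xi,\eta)=\Rm_g(\xi,\eta,\eta,\xi)-\det\big((G+\tfrac12\dot g)\vert_{\mathrm{span}(\xi,\eta)}\big).
\]
The form $\dot g$ vanishes on $E$, and $G=g$ on the orthogonal complement of $E$. So $|\dot g|\le\delta G$, and the determinant is $1+O(\delta)$.

We may choose $\eta$ orthogonal to $E$. Then $\xi=\alpha(\rho/s)E+\xi'$, where $\xi'$ is orthogonal to $E$ and $|\alpha|,|\xi'|\le1$. Where $s\le1$ we have $|\xi|_g\le\sqrt2$, so the first term is $O(1/\lambda)$ by (e). Where $s\ge1$ we have $\rho/s\le\sqrt2$. So by (e), the first term is at most $2|\Rm_g(E,\eta,\eta,E)|+O(1/\lambda)$ in absolute value. The formula for the radial curvature of a metric $ds^2+s^2h_u$ gives
\[
\Rm_g(E,\eta,\eta,E)=-\tfrac12\dot g(\eta,\eta)-\tfrac12\ddot g(\eta,\eta)+\tfrac14|\dot g(\eta,\cdot)|^2=O(\delta).
\]
Altogether $K_G=-1+O(\delta)+O(1/\lambda)$, where the constant in $O(\delta)$ is absolute. Choose $\delta$ small, and then $\lambda$ large, so that $|K_G+1|\le\varepsilon$.

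\emph{Gluing.} Define $\varrho$ by $\sinh\varrho=\lambda R$. Only now choose $P$, by lemma~\ref{L:piece}, and form $X_P$. For a cube $q$, consider the copies of $P$ that correspond to $4$--cubes containing $q$. Let $U_q\subset X_P$ be the set of points in these copies that are at distance less than $\varrho+1$ from each side containing $P_q$, and at distance more than $\varrho$ from each other side. It is open.

By lemma~\ref{L:piece}(2), the bounding hyperplanes at distance less than $\varrho+1$ from a given point are pairwise orthogonal. This has two consequences. First, the sides at distance at most $\varrho$ from a point determine a cube $q$ such that $U_q$ contains the point. So the $U_q$ cover $X_P$. Second, hyperboloid coordinates, in which the $x_v$ are the hyperbolic sines of the distances to the sides containing $P_q$, identify $U_q$ locally with open subsets of $\cH_q$. These charts are unique up to isometries of $\HH^j$. Use them to give $U_q$ a smooth structure and a metric, omitting the point $P_\omega$.

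These structures agree on overlaps. To see this, take a point of $U_q$, and let $q'\supset q$ be the cube determined by the sides at distance at most $\varrho$ from it. At this point, $x_v>\lambda R$ for each direction $v$ leading from $q$ to $q'$. By lemma~\ref{L:cones}(b), regarding these $x_v$ as extra coordinates of $y$ identifies $\cH_q$ locally with $\cH_{q'}$, smoothly and isometrically. This identification is the transition map, and $q'$ depends only on the point.

\emph{The boundary.} By lemma~\ref{L:piece}(2), the ball of radius $\varrho$ about $P_\omega$ is an embedded cone contained in $U_\omega$. Put $s=\sinh r$, and define $r_0$ by $\sinh(r_0+1)=\lambda s_0$. By lemma~\ref{L:cones}(d), the metric on the region $0<r\le r_0+1$ is $dr^2+\sinh^2(r)\,h$. Replace this region by $M\times[0,r_0+1]$, with the metric
\[
dr^2+f(r)^2h,\qquad f(r)=\tfrac12\big(e^r+\psi(r-r_0)\,e^{-r}\big).
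\]
Here $\psi$ is a fixed smooth function that equals $1$ on $(-\infty,0]$ and $-1$ on $[1/2,\infty)$. The sectional curvatures of this metric are convex combinations of $-f''/f$ and $(K_h-f'^2)/f^2$, where $K_h$ is a sectional curvature of $h$. On $[r_0,r_0+1]$ these tend uniformly to $-1$ as $r_0\to\infty$. So they are within $\varepsilon$ of $-1$ if $\lambda$ was chosen large enough.

The resulting Riemannian manifold satisfies (1) and (2), and is homeomorphic to the Haken manifold of lemma~\ref{L:hyperbolized}.
\end{proof}

\begin{cor}\label{C:geodesic}
A closed Riemannian Haken $3$--manifold is the totally geodesic boundary of a Haken $4$--manifold of negative (respectively, non-positive) curvature if and only if its own curvature is negative (respectively, non-positive). If it is hyperbolic, then for each $\varepsilon>0$ the $4$--manifold can be chosen with sectional curvatures in $[-1-\varepsilon,-1+\varepsilon]$.
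\end{cor}
\begin{proof}
The condition is necessary, by the Gauss equation. Conversely, in theorem~\ref{T:curvature} the boundary is totally geodesic. The curvatures on the collar are convex combinations of $-1$ and $(K_h-\sinh^2r)/\cosh^2r$.
\end{proof}

Corollary~\ref{C:geodesic} does apply to manifolds with non-integral eta invariant. Take a hyperbolic knot whose complement contains a closed embedded quasi-Fuchsian surface \cite{AdR}. All but finitely many surgeries on it are hyperbolic, and are Haken by \cite{Wu}. Their eta invariants are dense in $\RR$, by \cite{MN}.

\section{Some questions}\label{S:Questions}
Theorem~\ref{T:main} holds in every dimension, but theorem~\ref{T:curvature} relies on the right-angled $120$--cell. No compact right-angled hyperbolic polytope exists above dimension four.

\begin{question}
Are there closed negatively curved Haken $n$--manifolds for every $n$? In particular, is each closed arithmetic hyperbolic manifold of simplest type finitely covered by a Haken manifold?
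\end{question}

\begin{question}
Can the manifold in theorem~\ref{T:curvature} be chosen to have a hierarchy that ends in a single cell?
\end{question}

\begin{question}[Foozwell and Rubinstein]
For which hyperbolic Haken $3$--manifolds can one take $\varepsilon=0$ in corollary~\ref{C:geodesic}?
\end{question}

\end{document}
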